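\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FI}{\mathrm{FI}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\loc}[1]{\langle #1\rangle}

\title{Cut Sets, Free Edges, and Cohomology of Configuration Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a path connected Hausdorff space $X$, we determine the first $i$ for which the $\FI$ module $n\mapsto H^i(\Conf_n(X))$ is not generated in finite degree. Below this threshold we give linear stable ranges, and at the threshold the Betti numbers grow at least exponentially. This replaces Tosteson's sufficient criterion by a necessary and sufficient one. For example, if $X$ is a finite complex without free edges, then finite generation holds through degree $c$ exactly when no $c$ points disconnect $X$. The proof is an induction in which only two particles collide at a time.
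\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohomology of configuration spaces}

Fix a field $k$, and take singular homology and cohomology with coefficients in $k$. Write $\Conf_n(X)$ for the space of $n$ distinct labelled particles in $X$. Forgetting particles makes $n\mapsto H^i(\Conf_n(X))$ a module over the category $\FI$ of finite sets and injections. For connected oriented manifolds of finite type and dimension at least two, these modules are finitely generated \cite{CEF,CEFN}.

Tosteson \cite{To} extended this to singular spaces. His criterion gives finite generation for $i<c$ if $H^j(X^n,X^n-\Delta X)$ vanishes for $j<n$ when $n\ge2$, and for $j\le n+c$ when $n\gg0$. It sees only a neighborhood of the diagonal, and it is far from necessary. For instance, it says nothing about a complex curve with a node, where $H^n(X^n,X^n-\Delta X)\neq0$ for all $n\ge2$. The exact answer depends on the finite sets that separate $X$ and on the way its one-dimensional parts are attached.

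\begin{defn}[The threshold]
Let $X$ be a connected, locally path connected Hausdorff space with more than one point. A \emph{branch point} is the center of an embedded tripod (the letter Y). The \emph{core} $Z$ is the closure of the set of branch points. If $Z$ is empty, then $X$ is a $1$-manifold and we put $\tau(X)=0$.

Otherwise, the components of $X-Z$ are the \emph{free edges}, or simply \emph{edges}, of $X$. By Lemma \ref{edges}, an edge is an interval attached to $Z$ by one end (a \emph{whisker}), by both ends at distinct points (a \emph{bridge}), or by both ends at one point (a \emph{loop}). For a loop put $\mu(e)=1$. For a whisker or bridge put
$$\mu(v,e)=\min\{j: H_j(X-e,\,X-e-v)\ne0\},\qquad \mu(e)=\sum_v\mu(v,e),$$
where $v$ runs over the attaching points. Define
\begin{itemize}
\item $\lambda(X)$ to be the least value of $\mu(e)$;
\item $\kappa(X)$ to be the least $r\ge1$ such that the complement of some $r$ points has two components containing at least $r$ branch points each;
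\item $\tau(X)=\min(\kappa(X),\lambda(X))$.
\end{itemize}
The minimum of the empty set is $\infty$. Finally, put $d_i=2i$, except that $d_1=4$ when $\lambda(X)=2$.
\end{defn}

\begin{thm}[Threshold for finite generation]\label{main}
Let $X$ be a connected, locally path connected Hausdorff space with more than one point, and let $\tau=\tau(X)$.
\begin{enumerate}
\item Let $i<\tau$. Then $H^i(\Conf_\bullet(X))$ is generated in degree $\le 2d_i$ and presented in degree $\le 2d_i+1$. If $X$ is not compact, it is generated in degree $\le d_i$. If $H^i(\Conf_n(X))$ is finite dimensional for $n\le 2d_i$, then the module is finitely generated, and its dimension is eventually a polynomial in $n$ of degree $\le d_i$.
\item If $\tau<\infty$, then $H^\tau(\Conf_\bullet(X))$ is not generated in finite degree. Moreover, there is an $n_0$ such that $\dim H^\tau(\Conf_n(X))\ge 2^{n-n_0}$ for all $n\ge n_0$.
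\end{enumerate}
\end{thm}

Local path connectedness is no restriction. In any path connected Hausdorff space we may declare the path components of open sets to be open. This changes no singular simplex of any configuration space, and the theorem applies to the new topology.

Finite dimensionality is automatic for finite simplicial complexes and for complex varieties. In general it has to be assumed for the configuration spaces and not just for $X$, also in the criterion of \cite{To}. Indeed, if $G$ is a tree with infinitely many branch points, then $H_3(\Conf_2(G\times\R^2))\cong H_1(\Conf_2(G))$ is infinite dimensional.

The bound $2i$ is attained by the plane for every $i$. The generation and presentation bounds $4$ and $5$ for $i=1$ are attained by $S^2$; see \cite{Ba,MW}.

\begin{cor}[Spaces without edges]\label{noedges}
Let $X$ be as in Theorem \ref{main}, with no open subset homeomorphic to $\R$. Then $H^i(\Conf_\bullet(X))$ is generated in finite degree for all $i\le c$ if and only if no set of at most $c$ points disconnects $X$.
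\end{cor}

\begin{exa}
For every irreducible complex variety $X$, whatever its singularities, $H^i(\Conf_\bullet(X))$ is finitely generated for all $i$. For a connected reducible nodal curve, finite generation first fails in the degree equal to the edge connectivity of the dual graph.
\end{exa}

\begin{cor}[Finite complexes]\label{complexes}
Let $X$ be a finite connected simplicial complex that contains a tripod.
\begin{enumerate}
\item $H^i(\Conf_\bullet(X))$ is finitely generated for all $i$ if and only if both of the following hold. Every free edge $e$ is a whisker or bridge with an attaching point whose link in $X-e$ is $k$-acyclic. For every finite set $F$, at most one component of $X-F$ has dimension $\ge2$.
\item If $X$ is a graph, then $H^1(\Conf_\bullet(X))$ is finitely generated if and only if no point disconnects $X$.
\end{enumerate}
\end{cor}

\begin{exa}
Attach an interval by one end to a ball of dimension $d\ge2$. Then $\tau=d$ if the attaching point is interior, and $\tau=\infty$ if it is on the boundary. Tosteson asks whether a finite complex can have threshold $2$; we see that every threshold occurs. If the interval is attached to the apex of the cone on $\R P^2$, then $\tau=2$ in characteristic $2$, and $\tau=\infty$ otherwise.
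\end{exa}

\subsection{The vanishing theorem}

Let $T_n(X)$ be the total fiber of the cube of chain complexes $S\mapsto C_*(\Conf_S(X))$, $S\subset[n]$. Its dual computes the $\FI$ hyperhomology of the cochains on configuration space. Part (1) of Theorem \ref{main} follows by homological algebra from the next statement.

\begin{thm}[Vanishing]\label{vanishing}
If $i<\tau(X)$ and $n>d_i$, then $H_j(T_n(X))=0$ for all $j\le i$.
\end{thm}

To prove it, we allow the first particle to collide with the others. This expresses $T_n(X)$ in terms of $T_{n-1}(X)$ and a complex that records a collision at a variable point $x$. The latter is a derived tensor product over the poset of open subsets of $X$, and it is controlled by the complexes $T_{n-2}(X-x)$. So each step of the induction uses two particles and one puncture, and gains one degree. The step loses a degree when $x$ is trapped on an edge between other particles, and $\mu(e)$ measures when this first matters.

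\subsection{Relationship to other work}

The closest earlier result is that of \cite{To}, which gives no stable ranges under its general criterion. Petersen \cite{Pe} and Ho \cite{Ho} prove stability for singular spaces in Borel--Moore homology, which differs from ordinary cohomology at the singularities considered here. L\"utgehetmann \cite{Lu} proved finite generation of $H^1$ for a class of $3$-connected graphs.

Miller and Wilson \cite{MW} proved a vanishing line for $\FI$ hyperhomology in the case of manifolds, and suggested applying the method to Tosteson's setting. The passage from such vanishing to stable ranges is due to Gan and Li \cite{GL}, with the constant improved by Gu\`es (see \cite{MW}). The appendix gives the version that we need.

Our recursion is a homological substitute for the Fadell--Neuwirth fibration. For a finite set $X$, the complex $T_n(X)$ computes the homology of a chessboard complex, whose connectivity is studied in \cite{BLVZ}. For unordered configurations on graphs, An, Drummond-Cole and Knudsen \cite{ADK} showed that cut sets govern growth, using products of local classes. The cycles in Section \ref{sec:cycles} generalize such products of star classes and H classes \cite{CL}. Sorting particles along edges goes back to \'Swi\k{a}tkowski \cite{Sw}.

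\subsection{Questions}

Theorem \ref{main} makes no claim for $i>\tau$, and Example \ref{return} shows that finite generation can return there. In which degrees does this happen? For compact $X$ and $i\ge2$, can the generation bound $4i$ be lowered?

\section{Collision complexes}

From now on, a \emph{space} is Hausdorff and locally path connected, and has no isolated points. Open subsets of spaces are spaces. Any two points of a connected space are joined by an arc. We call a space \emph{branched} if it is connected and contains a tripod. Thus a connected open set is branched exactly when it meets the core. A chain complex is \emph{$a$-connective} if its homology vanishes in degrees $<a$.

\subsection{Background on products of simplices}

Let $C$ be the singular chain complex of $X$. Let $\widetilde C$ be the augmented complex, with the empty simplex in degree $-1$. A \emph{box} on a finite set $S$ is a tuple $\sigma=(\sigma_j)_{j\in S}$ of singular simplices, and $|\sigma|\subset X^S$ is the product of their images. For $W\subset X^S$ open, let $D(W)\subset C^{\otimes S}$ be spanned by the boxes with $|\sigma|\subset W$. The \emph{support} of a chain is the union in $X$ of the images of its simplices.

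\begin{lem}[Small boxes]\label{small}
If $W=\bigcup W_\alpha$ is an open cover, then $\sum D(W_\alpha)\to D(W)$ is a quasi-isomorphism. The complex $D(W)$ computes $H_*(W)$, compatibly with inclusions, permutations and coordinate projections.
\end{lem}

\begin{proof}
Barycentric subdivision in every factor is homotopic to the identity, by a homotopy that takes $\sigma$ to boxes inside $|\sigma|$. Each element of $D(W)/\sum D(W_\alpha)$ is killed by a power of this operator, so the quotient is acyclic. In particular $D$ has Mayer--Vietoris sequences.

The shuffle map from $D(W)$ to the normalized singular chains of $W$ has the stated compatibilities. It is a quasi-isomorphism for products of open sets by the Eilenberg--Zilber theorem. It is therefore one for finite unions of such products by Mayer--Vietoris, and for all $W$ by compactness.
\end{proof}

\begin{defn}[Systems]
Fix a finite set $K$ of \emph{permanent} labels and a set $[m]$ of \emph{optional} labels. A \emph{system} $W$ consists of open sets $W_S\subset X^{K\sqcup S}$, for $S\subset[m]$, that the projections carry into one another. Put
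$$T(W)=\bigoplus_S D(W_S)\subset C^{\otimes K}\otimes\widetilde C^{\otimes m},$$
with the empty simplex in the positions $[m]-S$. This is a subcomplex. For $K=\emptyset$ and $W_S=\Conf_S(X)$ we obtain $T_m(X)$. We write $T_J(X)$ when the set of labels is $J$.
\end{defn}

If $W'\subset W$ are systems and $L_S=W_S-W'_S$, put $\loc L=T(W)/T(W')$. Up to quasi-isomorphism this depends only on $L$. Indeed, two choices can be compared with their intersection, and after filtering by $|S|$ the comparison is excision. If $L_S$ is empty unless $S\supset I$, we may regard the labels in $I$ as permanent.

When there are no optional labels, $L$ is a locally closed subset of $X^K$, and $\loc L$ computes the local homology $H_*(W,W-L)$. We have $\loc{L\times L'}\simeq\loc L\otimes\loc{L'}$. A closed subset $L'\subset L$ gives an exact triangle
$$\loc{L-L'}\to\loc L\to\loc{L'},$$
which splits if $L'$ is also open.

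A class in $H_*(\Conf_n(X))$ is \emph{Brunnian} if forgetting any one particle kills it.

\begin{lem}[Brunnian classes]\label{brunnian}
The projection $T_n(X)\to D(\Conf_n(X))$ maps $H_*(T_n(X))$ into the space of Brunnian classes. If $X$ is not compact, it is an isomorphism onto that space.
\end{lem}

\begin{proof}
For $S\supset[j]$, let $T^j_S$ be the quotient of $T_S(X)$ in which only the labels $1,\dots,j$ are optional. Then $T^j_S$ is the mapping fiber of the forgetful map $T^{j-1}_S\to T^{j-1}_{S-j}$. The case $j=1$ and symmetry give the first claim.

If $X$ is not compact, this forgetful map is onto in homology, since we can add to any cycle a stationary particle outside its support. By induction on $j$, the homology of $T^j_S$ embeds in $H_*(\Conf_S(X))$ as the joint kernel of the first $j$ forgetful maps.
\end{proof}

\begin{lem}[Sorting]\label{sorting}
Let $A\subset X$ be closed, and let $L=W-W'$ be as above. Suppose there are sets $\Lambda_I\subset A^{K\sqcup I}$ such that, for all $S$,
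$$L_S=\bigsqcup_{I\subset S}\Lambda_I\times\Conf_{S-I}(X-A).$$
Then $\loc L$ has a finite filtration with graded pieces quasi-isomorphic to
$$\loc{\Lambda_I}\otimes T_{[m]-I}(X-A),\qquad I\subset[m].$$
\end{lem}

\begin{proof}
List the subsets $I$ in order of increasing size, and add the corresponding pieces to $W'$ one at a time. The set of particles lying in $A$ can only shrink under a small perturbation or a projection, so every stage is a system. The difference at stage $I$ is empty unless $S\supset I$, and is then $\Lambda_I\times\Conf_{S-I}(X-A)$. We may compute its complex using $V\times\Conf_{S-I}(X-A)$, where $V$ is an open set in which $\Lambda_I$ is closed. This gives the stated tensor product.
\end{proof}

\subsection{Collisions}

For $U\subset X$ open, put $\cC(U)=D(U^2)/D(\Conf_2(U))$.

\begin{lem}[Two particles]\label{two}
The complex $\cC(U)$ is $1$-connective. If $U$ is branched, it is $2$-connective.
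\end{lem}

\begin{proof}
Any point of the diagonal can be moved off it, which proves the first claim.

If $U$ is connected, then $H_1(\cC(U))$ is spanned by paths in $U^2$ with endpoints off the diagonal. Up to homotopy, such a path first moves the first particle to a point other than the endpoints of the second, then moves the second, and then moves the first again. By symmetry, it suffices to show that $x\otimes\gamma$ is a boundary whenever the endpoints of the path $\gamma$ differ from $x$.

Choose a finite tree $Y\subset U$ containing $x$ and a tripod. Choose $y\in Y$ distinct from $x$ and the endpoints of $\gamma$. Cut $\gamma$, at points not mapping to $x$ or $y$, into finitely many paths that each miss $x$ or $y$. The pieces that miss $x$ contribute zero, so we may assume that $\gamma$ misses $y$.

Let $\alpha$ be a path in $Y$ from $x$ to $y$. The boundary of $\alpha\otimes\gamma$ shows that $x\otimes\gamma$ is homologous to $-\alpha\otimes\partial\gamma$. Each term of the latter is zero or comes from $H_1(Y^2,\Conf_2(Y))$. This group vanishes, because $Y$ is contractible and $\Conf_2(Y)$ is connected.
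\end{proof}

Let $O$ be a system with one permanent label, and write its points as $(x,z)$ with $z\in X^S$. For a box $\sigma$ on $S$, the set
$$U(\sigma)=\{x:\{x\}\times|\sigma|\subset O_S\}$$
is open by compactness. Let $\delta(x,z)=(x,x,z)$. Computing $\loc{\delta O}$ inside the system $\{(x,y,z):(x,z),(y,z)\in O_S\}$ gives the \emph{collision complex}
$$R(O)=\loc{\delta O}=\bigoplus_\sigma\cC(U(\sigma))\otimes\sigma .$$
Let $E_x\subset\widetilde C^{\otimes m}$ be the subcomplex spanned by the boxes with $x\in U(\sigma)$. A cycle of $E_x$ is \emph{mobile} if some path from $x$ to the core lies in $U(\sigma)$ for every box $\sigma$ of the cycle. When $x\in Z$, all cycles are mobile.

\begin{prop}[Collision criterion]\label{collision}
If every $E_x$ is $a$-connective, then $R(O)$ is $(a+1)$-connective. If moreover every $H_a(E_x)$ is spanned by mobile cycles, then $R(O)$ is $(a+2)$-connective.
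\end{prop}

\begin{proof}
Consider presheaves of vector spaces on the poset of nonempty open subsets of $X$. Let $k_U$ be the projective presheaf represented by $U$, with $k_\emptyset=0$. Let $\Phi$ be the derived tensor product with $\cC$ over this poset, so that $\Phi(k_U)=\cC(U)$. Then $\mathcal E=\bigoplus_\sigma k_{U(\sigma)}\otimes\sigma$ is a bounded below complex of projectives. Its stalks are the $E_x$, and $\Phi(\mathcal E)=R(O)$. By Lemma \ref{two}, $\Phi$ takes $a$-connective complexes of presheaves to $(a+1)$-connective complexes.

We claim that $\Phi$ kills every presheaf whose stalks vanish. First consider $Q=k_U/\sum k_{U_\alpha}$, for an open cover $\{U_\alpha\}$ of $U$. Resolve $Q$ by the augmented \v Cech complex. The complexes $\cC(U_\alpha)$ are spanned by subsets of a basis of $\cC(U)$, compatibly with intersections. Hence $\Phi(Q)\simeq\cC(U)/\sum\cC(U_\alpha)$. This is acyclic by Lemma \ref{small}, applied to the cover of $U^2$ by $\Conf_2(U)$ and the $U_\alpha^2$.

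Any presheaf with zero stalks is a quotient of a sum of such $Q$, and the kernel again has zero stalks. It therefore has a left resolution by sums of such $Q$, and the claim follows.

Under the first hypothesis, the homology presheaves of $\mathcal E$ below degree $a$ have zero stalks. We may thus truncate $\mathcal E$ below degree $a$ without changing $\Phi(\mathcal E)$, which proves the first statement. This argument applies to any bounded below complex of presheaves.

A mobile cycle of degree $a$ at $x$ extends to a map $k_U[a]\to\mathcal E$, with $U$ a branched neighborhood of $x$. Under the second hypothesis, the cone of the sum of these maps has $(a+1)$-connective stalks. So $\Phi$ of this cone is $(a+2)$-connective. By Lemma \ref{two}, so is each $\Phi(k_U[a])$. The second statement follows.
\end{proof}

Write $R_m$ for $R(O)$ when $O_S$ is the space of all configurations $(x,z)$. In this case $E_x=T_m(X-x)$.

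\begin{lem}[Recursion]\label{recursion}
If $X$ is nonempty, every $T_n(X)$ is $0$-connective. Suppose that $X$ is connected, $n\ge2$, $T_{n-1}(X)$ is $i$-connective, and $R_{n-2}$ is $(i+2)$-connective. Then $T_n(X)$ is $(i+1)$-connective.
\end{lem}

\begin{proof}
The complex $\widetilde C\otimes T_{n-1}(X)$ belongs to the system in which only the particles $2,\dots,n$ must be distinct. This system is obtained from the configuration spaces by adding the pairwise disjoint closed loci $\{x_1=x_j\}$. Adding them one at a time gives an exact sequence
$$0\to T_n(X)\to\widetilde C\otimes T_{n-1}(X)\to Q\to0,$$
where $Q$ has a filtration with $n-1$ graded pieces, each quasi-isomorphic to $R_{n-2}$.

We have $T_0(X)=k$ and $T_1(X)=\widetilde C$. The first claim follows by induction on $n$, since Proposition \ref{collision} then shows that $R_{n-2}$ is $1$-connective. The second follows because $\widetilde C$ is $1$-connective when $X$ is connected.
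\end{proof}

In particular, if $A\neq X$ in Lemma \ref{sorting} and every $\loc{\Lambda_I}$ is $a$-connective, then so is $\loc L$.

\subsection{Particles on edges}

We allow $1$-manifolds to have boundary and do not require them to be second countable.

\begin{lem}[Edges]\label{edges}
For any space $X$, the open set $X-Z$ is a $1$-manifold. If $X$ is branched, each edge $e$ is a whisker, bridge or loop, and $\bar e-e$ is its set of attaching points. For a whisker or bridge, $\mu(v,e)\ge1$.
\end{lem}

\begin{proof}
Let $y$ be interior to an arc $J\subset X-Z$. Let $U$ be a connected neighborhood of $y$ that misses the endpoints of $J$. An arc in $U$ from a point outside $J$ to $y$ would first meet $J$ at a branch point. Hence $U\subset J$. If $y\notin Z$ is interior to no arc, the same argument shows that a short arc starting at $y$ is a neighborhood of $y$. So $X-Z$ is a $1$-manifold.

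If $X$ is branched, no edge is a circle, since it would be open and closed. Hence $e$ is an interval. An arc from $e$ to $Z$ leaves $e$ through an end that converges to a point of $Z$, and these limits are the attaching points. Every connected neighborhood of a point $y\in\bar e-e$ contains such an arc, so it contains an attaching point. There are at most two attaching points, so $y$ is one of them.

Finally, a small connected neighborhood of $v$ contains a tripod, and hence a point outside $\bar e$. An arc in this neighborhood from that point to $v$ stays in $X-e$. Therefore $H_0(X-e,X-e-v)=0$.
\end{proof}

For a whisker or bridge $e$, put $M_v=C_*(X-e,X-e-v)$. We order $\bar e$ starting from an attaching point $v$, and use interval notation in it. For $x$ in any edge attached at $v$, the segment $(v,x)$ is a whisker of $X-x$, so the next lemma applies to it as well.

\begin{lem}[Ordered particles]\label{ordered}
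Let $e$ be a whisker attached at $v$ and $p\ge1$, or a bridge from $v$ to $w$ and $p\ge2$. Let $L=\{x_1<\dots<x_p\}\subset\bar e^{\,p}$. Then $\loc L\simeq M_v$ for a whisker, and $\loc L\simeq M_v\otimes M_w$ for a bridge. If $L'\subset\bar e^{\,p+1}$ is obtained from $L$ by repeating one coordinate, then $\loc{L'}$ is $(\mu(e)+1)$-connective.
\end{lem}

\begin{proof}
More generally, take nonempty blocks of labels $I_1,\dots,I_p$. Let $\widehat L$ be the set of tuples in $\bar e$ in which each block lies strictly before the next, with no condition inside a block.

For a bridge, identify $\bar e$ with $[0,1]$ and choose disjoint open neighborhoods $U_v,U_w$ of $v,w$ in $X-e$. Extend the coordinate by $0$ on $U_v$ and by $1$ on $U_w$. Let $W$ be the open set of tuples in $U_v\cup e\cup U_w$ whose coordinates increase strictly from each block to the next. Slide the particles of $I_r$ that lie on $\bar e$ linearly to the point $(r-1)/(p-1)$. This is a deformation retraction of pairs
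$$(W,W-\widehat L)\simeq(U_v,U_v-v)^{I_1}\times(U_w,U_w-w)^{I_p}.$$
For a whisker, omit $U_w$ and slide $I_r$ to $(r-1)/p$. If the whisker is not second countable, first exhaust it by initial segments and pass to the limit. Blocks of size one give the first claim.

For the second claim, let the two copies of the repeated coordinate form one block. Then $L'$ is closed in $\widehat L$, and its complement consists of two strictly ordered loci $L_1,L_2$. We obtain a triangle
$$\loc{L_1}\oplus\loc{L_2}\to\loc{\widehat L}\to\loc{L'},$$
whose first term is $\mu(e)$-connective. If the double block is next to an attaching point, then $\loc{\widehat L}$ has an extra factor $M_v$ or $M_w$, so it is $(\mu(e)+1)$-connective. Otherwise the retractions show that $\loc{L_1}\to\loc{\widehat L}$ is a quasi-isomorphism. In both cases the claim follows.
\end{proof}

Since $\loc e\simeq k$ and $\loc{e\cup v}\simeq M_v$, there is a triangle
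\begin{equation}\label{vertex}
k\to M_v\to\loc v .
\end{equation}
In particular, $H_*(M_v)$ injects into $H_*\loc v=H_*(X,X-v)$. We call $v$ a \emph{tip} of the whisker or bridge $e$ if $\mu(v,e)\ge2$.

\begin{lem}[Tips]\label{tips}
Let $v$ be a tip of $e$.
\begin{enumerate}
\item If $U\ni v$ is connected and open, then $U-v$ has at most two components.
\item No other edge is attached at $v$, and every neighborhood of $v$ contains infinitely many branch points.
\item If $e\cup v$ is a closed subset of an open set $U$, then $U-(e\cup v)\to U$ is a bijection on components.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{vertex}, $\dim H_1(U,U-v)\le1$, which gives (1). Part (3) holds because $\loc{e\cup v}$ is $2$-connective.

Suppose that $(v,x)$ and $(v,x')$ are initial segments of two different edges. Take a connected neighborhood $U$ of $v$ that misses $x$ and $x'$. Both segments meet $U-v$ in nonempty open and closed sets. By (1), $U$ is contained in an arc, contradicting $v\in Z$.

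If some neighborhood of $v$ had finitely many branch points, then $v$ would be isolated in $Z$. An arc in $X-e$ starting at $v$ would then begin along a second edge. This proves (2).
\end{proof}

\begin{defn}[Crowding]
Let $e$ be an edge with a tip. A configuration $(x,z)$ is \emph{crowded on $e$} if $x\in\bar e$ and one of the following holds:
\begin{itemize}
\item $e$ is a whisker, and some $z_j$ lies in $\bar e$;
\item $e$ is a bridge with two tips, and at least two $z_j$ lie in $\bar e$;
\item $e$ is a bridge whose attaching point $w$ is not a tip, at least two $z_j$ lie in $\bar e$, and at least one lies in $[x,w]$.
\end{itemize}
\end{defn}

In each case $x$ lies in $e$ or is a tip of $e$.

\begin{prop}[Discarding crowded configurations]\label{discard}
Let $X$ be branched, and let $\mathcal A$ be a set of edges, each having a tip and satisfying $\mu(e)>i$. The configurations that are not crowded on any $e\in\mathcal A$ form a system $O$, and $R_m/R(O)$ is $(i+2)$-connective.
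\end{prop}

\begin{proof}
The set $Y_e$ of configurations crowded on $e$ is closed, and adding particles preserves crowding. The sets $Y_e$ are pairwise disjoint by Lemma \ref{tips}(2).

They also form a locally finite family. To see this, surround the particles of a configuration by disjoint connected open sets. If the product of these sets meets $Y_e$, then the number of them meeting $\bar e$ exceeds the number of attaching points of $e$. One of them is therefore contained in $e$, which can happen for only finitely many $e$.

Thus $O$ is a system, and remains one when finitely many $Y_e$ are put back. By compactness, $R_m$ is the directed union of the resulting collision complexes. Putting back one $Y_e$ gives a quotient quasi-isomorphic to $\loc{\delta Y_e}$. Apply Lemma \ref{sorting} to it with $A=\bar e$. Each $\Lambda_I$ is a finite disjoint union of relatively open loci $L'$ as in Lemma \ref{ordered}. So $\loc{\delta Y_e}$ is $(\mu(e)+1)$-connective.
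\end{proof}

\section{Topological criteria for representation stability}

We first prove Theorem \ref{vanishing}, then construct classes in degree $\tau$, and finally deduce the statements of the introduction.

\subsection{Vanishing below the threshold}

\begin{prop}[Degree zero]\label{zero}
If $X$ is branched, then $T_n(X)$ is $1$-connective for $n\ge1$.
\end{prop}

\begin{proof}
The case $n=1$ is clear. By Lemma \ref{recursion} and Proposition \ref{collision}, it suffices to show that $H_0(T_m(X-x))$ is spanned by mobile cycles when $x$ lies in an edge. Let $[v,x]$ join $x$ to the core along this edge. By Lemmas \ref{sorting} and \ref{ordered}, the quotient $T_m(X-x)/T_m(X-[v,x])$ is $1$-connective. All cycles of $T_m(X-[v,x])$ are mobile.
\end{proof}

The next condition is designed to survive the induction.

\begin{defn}[Good spaces]
A nonempty space $X$ is \emph{$i$-good}, for $i\ge0$, if:
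\begin{enumerate}
\item[(G1)] every component $e$ of $X-Z$ is a whisker or bridge with a tip, and $\mu(e)>i$;
\item[(G2)] whenever $|F|\le i$, at most one component of $X-F$ contains infinitely many branch points.
\end{enumerate}
\end{defn}

\begin{lem}\label{delete}
An $i$-good space $X$ is branched. If $i\ge1$, the following spaces are $(i-1)$-good: $X$ itself, $X-w$ for any $w\in Z$ that is not a tip, and $X-\bar e$ for any edge $e$.
\end{lem}

\begin{proof}
By (G1), each component of $X$ lies in $Z$ or contains a tip. In both cases it contains infinitely many branch points, so (G2) shows that there is only one.

The core and the numbers $\mu(v,e)$ are determined locally. In $X-w$ or $X-\bar e$, no remaining edge loses a tip, by Lemma \ref{tips}(2). So an edge loses at most one attaching point, and that point contributed $1$ to its value of $\mu$. This proves (G1).

Condition (G2) is clear for $X-w$. For $X-\bar e$, choose a tip of $e$, and let $F_0$ consist of the other attaching point if there is one. By Lemma \ref{tips}(3), the inclusion $X-\bar e-F\to X-F_0-F$ is a bijection on components for every finite $F\subset X-\bar e$. So (G2) follows from the same condition for $X$.
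\end{proof}

\begin{prop}[The main induction]\label{good}
If $X$ is $i$-good and $n>2i$, then $T_n(X)$ is $(i+1)$-connective.
\end{prop}

\begin{proof}
We induct on $i$, starting from Proposition \ref{zero}. Let $i\ge1$ and $m=n-2>2(i-1)$. By induction, $T_{n-1}(X)$ is $i$-connective. For each space $X'$ in Lemma \ref{delete}, the complex $T_m(X')$ is $i$-connective and $T_{m-1}(X')$ is $(i-1)$-connective. When $i=1$, the last assertion comes from Lemma \ref{recursion}.

Let $O$ be the system of Proposition \ref{discard}, with $\mathcal A$ the set of all edges. By that proposition, Proposition \ref{collision} and Lemma \ref{recursion}, it suffices to show that every $E_x$ is $i$-connective, with $H_i(E_x)$ spanned by mobile cycles.

If $x\in Z$ is not a tip, then $E_x=T_m(X-x)$ and there is nothing more to check. If $x\in\bar e$ for a whisker $e$, then $E_x=T_m(X-\bar e)$. Every box $\sigma$ of this complex has $\bar e\subset U(\sigma)$, so all its cycles are mobile.

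In the remaining case, $x$ lies in a bridge $e$ from $v$ to $w$ or is one of its tips. Let $G_v\subset E_x$ be spanned by the boxes whose support misses $[v,x]$, and define $G_w$ using $[x,w]$. We claim that both complexes are $i$-connective and that all their cycles are mobile. By symmetry we consider $G_v$.

Suppose that $v$ is a tip. Then $G_v$ belongs to the system of configurations in $X-[v,x]$ with at most one particle in $(x,w]$. Its boxes therefore satisfy $[v,x]\subset U(\sigma)$. By Lemmas \ref{sorting} and \ref{ordered}, $G_v$ has a filtration with graded pieces $T_m(X-\bar e)$ and $M_w\otimes T_{m-1}(X-\bar e)$. Both are $i$-connective.

Suppose that $v$ is not a tip. The definition of crowding then gives $G_v=T_m(X-[v,x])$, and again $[v,x]\subset U(\sigma)$. Stretching $(x,w]$ onto $(v,w]$ shows that $X-[v,x]$ is homeomorphic to $X-v$. So $G_v$ is $i$-connective, which proves the claim.

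If $x$ is a tip, then $E_x$ equals $G_v$ or $G_w$. If $x\in e$, then a configuration with particles in $\bar e$ on both sides of $x$ is crowded. Lemma \ref{small} therefore gives $E_x\simeq G_v+G_w$. The intersection $G_v\cap G_w=T_m(X-\bar e)$ is $i$-connective. By Mayer--Vietoris, $H_j(G_v)\oplus H_j(G_w)\to H_j(E_x)$ is onto for $j\le i$.
\end{proof}

It remains to allow bridges without tips. These matter only in degree one.

\begin{prop}[Degree one]\label{one}
If $\tau(X)\ge2$ and $n\ge5$, then $T_n(X)$ is $2$-connective.
\end{prop}

\begin{proof}
There are no loops, and every whisker has a tip. Put $m=n-2\ge3$, and apply Proposition \ref{discard} with $\mathcal A$ the set of whiskers. As before, it suffices to show that every $E_x$ is $1$-connective, with $H_1(E_x)$ spanned by mobile cycles.

\emph{Step 1: connectivity.} If $x\in\bar e$ for a whisker $e$, then $E_x=T_m(X-\bar e)$ and all cycles are mobile. The space $X-\bar e$ is branched by Lemma \ref{tips}, so Proposition \ref{zero} applies.

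For any other $x$ we have $E_x=T_m(X-x)$, and every component of $X-x$ contains a branch point. Indeed, if $x\in Z$, a component without one would be a whisker or loop attached at $x$. If $x$ lies in a bridge, each component contains an attaching point. Since $\kappa(X)\ge2$, the space $X-x$ is branched. So $E_x$ is $1$-connective.

\emph{Step 2: a Mayer--Vietoris reduction.} We must still prove mobility for $x$ in a bridge $e$ from $v$ to $w$. Neither $v$ nor $w$ lies on the closure of a whisker, by Lemma \ref{tips}(2). Put
$$N=X-\bar e,\qquad G_v=T_m(X-[v,x]),\qquad G_w=T_m(X-[x,w]),\qquad G=G_v+G_w.$$
All cycles of $G_v$ and $G_w$ are mobile. By Lemma \ref{small}, $E_x/G\simeq\loc L$, where $L$ is the locus with particles in both $[v,x)$ and $(x,w]$. By Lemmas \ref{sorting} and \ref{ordered}, this is $2$-connective. Hence $H_1(G)\to H_1(E_x)$ is onto. Consider the exact sequence
$$H_1(G_v)\oplus H_1(G_w)\to H_1(G)\xrightarrow{\ \partial\ }H_0(T_m(N)).$$
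It suffices to show that $\partial$ maps the kernel of $H_1(G)\to H_1(E_x)$ onto $H_0(T_m(N))$.

By Step 1, $X-v$ and $X-w$ are connected. So each component $N_a$ of $N$ has both $v$ and $w$ in its closure, and contains the interior $\gamma_a$ of an arc from $v$ to $w$. Either $N_a$ is branched, or it is an edge and equals $\gamma_a$. If $N$ is connected, it is branched, because $X$ is not a circle. In that case $H_0(T_m(N))=0$. So we may assume that $N$ has two distinct components $N_0,N_1$.

\emph{Step 3: generators for $H_0(T_m(N))$.} The configuration spaces of a branched $N_a$ are connected, by Proposition \ref{zero}, Lemma \ref{brunnian} and induction on the number of particles. Thus $H_0(\Conf_S(N))$ has a basis of words in letters $t_j^a$, using each $j\in S$ once. A word places particle $j$ on $\gamma_a$, with the particles on each arc ordered from $v$ to $w$. The letters $t^a_j$ and $t^{a'}_l$ commute unless $a=a'$ and $N_a=\gamma_a$. Words with disjoint labels multiply by concatenation.

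Let $B$ be the span of all products, including the empty one, of the Brunnian elements
$$t_j^a-t_j^{a'}\qquad\text{and}\qquad[t^a_j,t^a_l].$$
Taking the commutator with $t^0_h$ preserves $B$. Indeed, $[t^0_h,t_j^a-t_j^{a'}]$ is $0$ or $\pm[t_h^0,t_j^0]$, and the only other case to check is
$$[t^0_h,[t_j^0,t_l^0]]=[t_h^0-t_h^1,[t_j^0,t_l^0]].$$
Write $t^a_j=(t^a_j-t^0_j)+t^0_j$, sort the letters $t_j^0$, and move factors from $B$ to the left. Every class then takes the form $\sum_J b_Jt_J$, where $b_J\in B$ and $t_J$ is the increasing product of the $t^0_j$ for $j\in J$. If $J$ is maximal with $b_J\neq0$, forgetting the labels in $J$ leaves $b_J$. So a Brunnian class has only the term $J=\emptyset$, and lies in $B$.

The space $N$ is not compact, so Lemma \ref{brunnian} identifies $H_0(T_m(N))$ with the Brunnian classes. Since $m\ge3$, it is spanned by products $bb'$, where $b$ and $b'$ are products of generators of $B$ on nonempty label sets $I$ and $J$.

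\emph{Step 4: lifting the generators.} Choose disjoint connected open sets $U_v\ni v$ and $U_w\ni w$, with $U_v$ missing $[x,w]$ and $U_w$ missing $[v,x]$. Apply Lemma \ref{brunnian} to a finite union of short initial segments of the $\gamma_a$. This represents $b$ by a $0$-cycle of $T_I(N\cap U_v)$. Using terminal segments, represent $b'$ by a $0$-cycle of $T_J(N\cap U_w)$. Then $b\otimes b'$ represents $bb'$.

By Proposition \ref{zero}, $b=\partial\beta$ in $T_I(U_v)$ and $b'=\partial\beta'$ in $T_J(U_w)$. The cycle
$$\partial(\beta\otimes\beta')=b\otimes\beta'-\beta\otimes b'$$
has its first term in $G_v$ and its second in $G_w$. It is a boundary in $E_x$, and its Mayer--Vietoris boundary is $\pm\, b\otimes b'$. This is what Step 2 requires.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
For $i=0$ use Proposition \ref{zero}. Let $1\le i<\tau(X)$. If $\lambda(X)=2$, then $i=1$ and Proposition \ref{one} applies. If $\lambda(X)\ge3$, every edge has a tip. Then $X$ is $i$-good and Proposition \ref{good} applies.
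\end{proof}

\subsection{Classes at the threshold}\label{sec:cycles}

Let $F\subset X$ be finite, and use $F\sqcup J$ as a set of labels. The configurations in which each particle $u\in F$ sits at the point $u$ form a closed set. Local homology along it gives a \emph{residue} map
$$H_*(\Conf_{F\sqcup J}(X))\to\Big(\bigotimes_{u\in F}H_*\loc u\Big)\otimes H_*(\Conf_J(X-F)).$$

\begin{lem}[Product cycles]\label{product}
Let $U_u$, for $u\in F$, be disjoint open neighborhoods of the points $u$. Let $J=\bigsqcup J_u$ with every $J_u$ nonempty. Suppose that for each $u$ we have:
\begin{itemize}
\item a chain $z_u$ in $U_u$ representing a nonzero class of $H_*(X,X-u)$;
\item a branched subspace $V_u\subset U_u$ that misses the support of $\partial z_u$;
\item a $0$-cycle $b_u$ of $T_{J_u}(V_u)$ whose support misses that of $z_u$.
\end{itemize}
Then there is a Brunnian class with residue $\pm\bigotimes[z_u]\otimes[\bigotimes b_u]$. It is supported in the union of the $V_u$ and the supports of the $z_u$.
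\end{lem}

\begin{proof}
By Proposition \ref{zero}, $b_u=\partial\beta_u$ in $T_{J_u}(V_u)$. The conditions on supports show that
$$\zeta_u=\partial(z_u\otimes\beta_u)=\partial z_u\otimes\beta_u\pm z_u\otimes b_u$$
is a cycle of $T_{u\sqcup J_u}(U_u)$. By Lemma \ref{brunnian}, $\bigotimes\zeta_u$ gives a Brunnian class. A term containing some $\partial z_u$ never places particle $u$ at the point $u$, so only the stated term contributes to the residue.
\end{proof}

To use this at a separating set, we need disjoint room near each of its points.

\begin{lem}[Minimal cuts]\label{cuts}
Suppose that $r=\kappa(X)<\lambda(X)$. Let $|F|=r$, and let $X_1,X_2$ be components of $X-F$ with at least $r$ branch points each. Then the points $u\in F$ have pairwise disjoint connected open neighborhoods $U_u$, each meeting both $Z\cap X_1$ and $Z\cap X_2$.
\end{lem}

\begin{proof}
For $r=1$ take $U_u=X$. Let $r\ge2$. Then $\lambda(X)\ge3$, so every edge has a tip. An arc joining two points of $Z$ therefore lies in $Z$ or contains a tip. It follows that $X_1$ and $X_2$ contain infinitely many branch points.

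By minimality of $r$, no $r-1$ points leave two components with infinitely many branch points. In particular, every $u\in F$ lies in the closure of each $X_s$.

Suppose that $u$ is not in the closure of $Z\cap X_s$. Then an arc from $u$ into $X_s$ begins along an edge. Follow the edge in that direction. Since $X_s$ is not an interval, we reach a point $w\in Z\cap X_s$ without meeting $F$ again. Call this arc $\alpha_{u,s}=[u,w]$. Its interior is a component of $X-Z-F$, so arcs belonging to different points $u,u'$ can meet only in a common endpoint $w$.

Suppose that $\alpha_{u,s}$ and $\alpha_{u',s}$ do share $w$. By Lemma \ref{tips}(2), $w$ is not a tip. So each of $u,u'$ lies in an edge or is a tip, and cuts its small connected neighborhoods into at most two pieces. One piece lies in $X_{3-s}$. Near $u$ and $u'$, the set $X_s$ is therefore contained in the two arcs.

Choose $y\in Z\cap X_s$ with $y\ne w$, and let $X'$ be its component in $X_s-w$. The interiors of the two arcs are other components of $X_s-w$, so $u$ and $u'$ are not in the closure of $X'$. An arc in $X_s$ from $y$ to $w$ lies in $Z$ or contains a tip other than $w$. Hence $X'$ has infinitely many branch points. But $X'$ is a component of the complement of $(F-\{u,u'\})\cup\{w\}$, and $X_{3-s}$ lies in another. This contradicts minimality.

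So the compact connected sets formed by each $u$ and its arcs $\alpha_{u,s}$ are pairwise disjoint. Take disjoint connected open neighborhoods of them.
\end{proof}

\begin{prop}[Unstable classes]\label{unstable}
Let $1\le\tau(X)=\tau<\infty$. For all large $n$, the space $H_\tau(\Conf_n(X))$ contains a nonzero Brunnian class. Its dimension is at least $2^{n-n_0}$ for a constant $n_0$.
\end{prop}

\begin{proof}
\emph{Case 1: $\tau=\mu(e)$ for an edge $e$.} Let $F$ be the set of attaching points. Choose disjoint connected neighborhoods $U_u$ that miss some arc $\alpha\subset e$.

For a whisker or bridge, let $z_u$ be a chain in $U_u-e$ representing a nonzero class of $H_{\mu(u,e)}(M_u)$. It is nonzero in $H_*\loc u$ by \eqref{vertex}. For a loop, let $z_u$ be an arc in $U_u$ that runs along one end of $e$, through $u$, to a point outside $\bar e$. Its class is nonzero because its endpoints lie in different components of $X-u$.

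Let $V_u\subset U_u$ be a connected open neighborhood of $u$ that misses the support of $\partial z_u$. Choose an open interval in $V_u\cap e$ that misses the support of $z_u$. For any $|J_u|\ge2$, the iterated commutator $[t_1,[t_2,\dots]]$ is a nonzero Brunnian combination of orderings of $J_u$ on this interval. Represent it by a cycle $b_u$, using Lemma \ref{brunnian}. The product $\bigotimes b_u$ is nonzero in $H_0(\Conf_J(e))$, and $e$ is a component of $X-F$. So Lemma \ref{product} gives nonzero Brunnian classes of degree $\tau$ for all large $n$.

Fix one of these classes, and add $l$ stationary particles on $\alpha$. The $l!$ possible orders give nonzero residues supported on disjoint sets of components of the configuration space of $X-F$. These classes are therefore independent.

\emph{Case 2: $\tau=\kappa(X)<\lambda(X)$.} Take $F$, $X_s$ and $U_u$ from Lemma \ref{cuts}. For $s=1,2$, choose a tripod in $U_u\cap X_s$, and an arc in $U_u$ from $u$ to its first point on that tripod. Apart from $u$, this arc lies in $X_s$. The union of the two tripods and the two arcs contains a tree $Y_u$ shaped like the letter H. The point $u$ is on its crossbar, and its two sides lie in $X_1$ and $X_2$. After shortening the legs, the trees $Y_u$ cover neither $X_1$ nor $X_2$.

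Let $z_u$ be the arc in $Y_u$ from a leaf in $X_1$ to a leaf in $X_2$. Its endpoints lie in different components of $U_u-u$, so its class in $H_1\loc u$ is nonzero. Let $V_u$ be $Y_u$ without these two leaves. Put $b_u=\bigotimes_{j\in J_u}(p_j-q_j)$, with distinct points $p_j$ on the unused leg in $X_1$ and $q_j$ on the unused leg in $X_2$.

The terms of $\bigotimes b_u$ lie in distinct components of $\Conf_J(X-F)$. So Lemma \ref{product} again gives nonzero Brunnian classes of degree $\tau$ for all large $n$. Adding $l$ stationary particles outside the trees, each in $X_1$ or $X_2$, gives $2^l$ classes with independent residues.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Theorem \ref{vanishing} and Proposition \ref{algebra}, apart from the statement for noncompact $X$. In that case Lemma \ref{brunnian} shows that
$$H_i(\Conf_n(X))\to\bigoplus_{j=1}^n H_i(\Conf_{[n]-j}(X))$$
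is injective for $n>d_i$. Its dual is therefore surjective.

For (2), a class pulled back from fewer particles pairs to zero with every Brunnian class. So Proposition \ref{unstable} proves the case $\tau\ge1$. If $\tau=0$, then $X$ is a $1$-manifold and $\dim H^0(\Conf_n(X))$ is $n!$ or $(n-1)!$. These numbers are finite and outgrow every polynomial, so the module is not generated in finite degree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noedges}]
Here $X=Z$, so $\lambda(X)=\infty$ and every nonempty open set contains infinitely many branch points. Thus $\tau(X)$ is the least size of a finite set that disconnects $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complexes}]
The configuration spaces are semialgebraic, so their Betti numbers are finite. A component of $X-F$ has infinitely many branch points exactly when its dimension is at least two. Also, $\mu(v,e)=\infty$ exactly when the link of $v$ in $X-e$ is $k$-acyclic. So the conditions in (1) say that $X$ is $i$-good for every $i$. They are sufficient by Propositions \ref{good} and \ref{algebra}, and necessary by Theorem \ref{main}(2).

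A graph with no cut point has no whiskers or loops and has $\kappa\ge2$, so $\tau\ge2$. Conversely, a finite graph has no tips, so $\tau\ge2$ excludes whiskers. Step 1 of the proof of Proposition \ref{one} then shows that there is no cut point.
\end{proof}

\begin{exa}[The exceptional range]
Theorem \ref{vanishing} needs the value $d_1=4$. Let $\Theta$ consist of two vertices $v,w$ joined by three edges, so that $\tau=\lambda=2$. By Proposition \ref{zero} and the dimension bound of \cite{Sw}, $T_4(\Theta)$ has homology only in degrees $1$ and $2$. Gal's formula \cite{Ga} gives
$$\sum_n\chi(\Conf_n(\Theta))\frac{t^n}{n!}=\frac{(1-2t)^2}{(1-t)^3},$$
and hence $\chi(T_4(\Theta))=5$. The exchange of two particles around a tripod is Brunnian. The products of such a class at $v$ and one at $w$ give six classes in $H_2(T_4(\Theta))$. Their residues with the two remaining particles on a single edge show that they are independent. Therefore $H_1(T_4(\Theta))\neq0$.
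\end{exa}

\begin{exa}[Beyond the threshold]\label{return}
Join $S^2\times D^3$ and $D^5$ at a point $u$ of their boundaries, so that $\tau=1$. In degrees $\le3$, the space $\Conf_n(X-u)$ has the homology of $(X-u)^n$, and $\loc u\simeq k[1]$. The long exact sequence of the pair $(\Conf_n(X),\Conf_n(X-u))$ presents $H_2(\Conf_n(X))$ as the quotient of $H_2((X-u)^n)$ in which a stationary particle may change sides. So $H^2(\Conf_n(X))\cong H^2(X^n)=k^n$, which is a nonzero finitely generated $\FI$ module.
\end{exa}

\appendix

\section{Background on $\FI$ homology}

For an $\FI$ module $V$, let $t_p(V)$ be the top degree of its $p$th $\FI$ homology. Thus $V$ is generated in degree $\le r$ if $t_0(V)\le r$, and presented in degree $\le r$ if also $t_1(V)\le r$. An \emph{induced} module has the form $S\mapsto\bigoplus_{S'\subset S}W_{S'}$, for a sequence $W$ of symmetric group representations.

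We use two results of Church and Ellenberg \cite[Lemma 2.3 and Theorem A]{CE}, neither of which requires finite generation. Induced modules have no higher $\FI$ homology. If $t_0(V)\le a$ and $t_1(V)\le b$, then $t_p(V)\le a+b+p-1$ for $p\ge1$.

The following is a version of the results of Gan--Li and Gu\`es for a single cohomological degree.

\begin{prop}[From vanishing to stable ranges]\label{algebra}
Let $d\ge0$, and suppose that $T_n(X)$ is $(i+1)$-connective for all $n>d$. Then $H^i(\Conf_\bullet(X))$ has $t_0\le2d$ and $t_1\le2d+1$. If it is finite dimensional in degrees $\le2d$, then it is finitely generated, and its dimension is eventually a polynomial of degree $\le d$.
\end{prop}

\begin{proof}
Let $V(S)$ be the dual of $D(\Conf_S(X))$. Form the reduced bar complex for the homotopy colimit over the subsets of $S$:
$$P(S)=\bigoplus_{S_0\subsetneq\dots\subsetneq S_p\subset S}V(S_0)[p].$$
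The map $P\to V$ is a quasi-isomorphism of complexes of $\FI$ modules. Let $P_{\le n}$ be the subcomplex where $|S_p|\le n$. Its terms are induced from degrees $\le n$.

At each $S$, the quotient $P_{\le n}/P_{\le n-1}$ is a sum of total cofibers of the cubes $V|_{\text{subsets of }S'}$, over the $n$-element sets $S'\subset S$. Each of these is quasi-isomorphic to the dual of $T_n(X)$. So $P/P_{\le d}$ has no cohomology in degrees $\le i$, and $H^i(V)=H^i(P_{\le d})$.

Consider the exact sequence
$$0\to K\to P^i_{\le d}\to P^{i+1}_{\le d}\to Q\to0.$$
We have $t_1(Q)\le d$. Let $Q'\subset Q$ be the submodule generated in degrees $<d$. Then $Q/Q'$ is the cokernel of a map between modules induced from degree exactly $d$, so it is induced. Hence $Q$ and $Q'$ have the same higher $\FI$ homology, and $t_p(Q)\le2d+p-2$ for $p\ge1$.

Dimension shifting gives $t_0(K)\le\max(d,t_2(Q))\le2d$ and $t_1(K)=t_3(Q)\le2d+1$. The module $H^i(V)$ is the quotient of $K$ by a submodule generated in degree $\le d$, so it satisfies the same bounds.

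Under the finiteness hypothesis, $H^i(V)$ has finitely many generators. Their lifts lie in a finitely generated induced submodule of $P^i_{\le d}$, so $\dim H^i(V)_n=O(n^d)$. The dimension of a finitely generated $\FI$ module over a field is eventually polynomial \cite[Theorem B]{CEFN}.
\end{proof}

\begin{remark}[Integer coefficients]
Let $X$ be a finite simplicial complex, and suppose that $i<\tau(X)$ for every field. The integral version of $T_n(X)$ is a complex of free abelian groups with finitely generated homology. So Theorem \ref{vanishing} holds over $\mathbb Z$ by universal coefficients. The proof above then shows that $H^i(\Conf_\bullet(X),\mathbb Z)$ is finitely generated, with $t_0\le2d_i$ and $t_1\le2d_i+1$.
\end{remark}

\end{document}
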